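\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Dh}{\widehat{D}}
\newcommand{\Wh}{\widehat{W}}

\title{Counting Crossings in Any Dimension ---\\
Exact and Approximate Minimum Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimum spanning tree of $n$ points when an edge costs the
number of hyperplanes it crosses, out of a given set of $n$. Har-Peled and
Indyk gave a near linear time $(1+\eps)$-approximation in the plane. We
obtain near linear time in three dimensions, and time
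$n^{2-2/(\lfloor d/2\rfloor+1)}$, up to factors polynomial in $\log n$ and
$1/\eps$, in every fixed dimension $d$. This matches the best bound known
for offline halfspace emptiness, which any estimate of the weight of the
tree has to solve. We also compute the \emph{exact} tree in the plane in
roughly $n^{4/3}$ time, improving on a quadratic bound. Unless Hopcroft's
problem can be solved polynomially faster, the exponent $4/3$ is optimal
both for the exact planar problem and for approximation in five dimensions.
\end{abstract}

\section{Introduction}

A set $H$ of hyperplanes in $\RR^d$ induces a distance between points,
namely the number of hyperplanes that separate them. A minimum spanning tree
(MST) of a point set $P$ under this \emph{crossing metric} is the cheapest
way to connect $P$ if every crossing has to be paid for. It is the
total-cost counterpart of a spanning tree with low crossing number
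\cite{Wel92}. It is also the MST of the rows of the point--halfspace
containment matrix under the Hamming distance, and such trees are used to
speed up matrix-vector products \cite{ABM25}. The matrix has quadratic size,
so a fast algorithm cannot afford to look at it.

For $n$ points and $n$ lines in the plane, Har-Peled and Indyk \cite{HI00}
computed the MST in $O(n^2\log n)$ time, and a $(1+\eps)$-approximation in
near linear time. Their approximation algorithm propagates wavefronts in
random samples of the lines, and is fast because the zone of a curve in a
planar arrangement is small. In three dimensions the zone of a single line
can have quadratic complexity. For $d\ge3$ they used an embedding into
Hamming space instead, and obtained a running time of roughly
$n^{2d/(d+1)}+n^{1+1/(1+\eps)}$. Later algorithms for Hamming space, such as
\cite{ACW16}, reduce the second term, although its exponent still tends to
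$2$ as $\eps\to0$. They do not affect the first term, which is $n^{3/2}$ for
$d=3$. Recent work has concentrated on related problems, such as minimizing
the maximum number of crossings (see \cite{CM26} and its references), and
computing the faces that contain the points, which identifies the edges of
weight zero, in $O(n^{4/3})$ time \cite{Wan26}. We are not aware of other
progress on the MST itself.

We prove three results.\footnote{Throughout, $d\ge2$ is a constant,
$0<\eps\le1$, and $\Ot(\cdot)$ hides powers of $\log n$ but not of $1/\eps$.
We assume that $|P|,|H|\le n$, that the hyperplanes are distinct, and that
no point of $P$ lies on one of them. The model is the real RAM. \emph{High
probability} means $1-n^{-a}$ for any prescribed constant $a$.}
\begin{itemize}
\item \textbf{Approximation in every dimension} (Theorem~\ref{thm:approx}).
A $(1+\eps)$-approximate MST, together with an estimate of its weight, can
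be computed in time
\[
  \Ot\bigl(n^{2-2/(\lfloor d/2\rfloor+1)}/\eps^{2}+n/\eps^{2d}\bigr).
\]
This is near linear for $d\le3$, and it improves the exponent of \cite{HI00}
for every $d\ge3$.

We keep the idea, from \cite{HI00}, of measuring each scale of distances in
a random sample, but we do not explore the arrangement. We split the points
into clusters in which every point is separated from the center by only
$k=O(\eps^{-2}\log^2n)$ sampled hyperplanes. The distance between two points
is determined by the intersection of their two $k$-sets. A $k$-set has $2^k$
subsets, but only $O(k^d)$ of them can occur as such an intersection, and we
can afford to list them all.

\item \textbf{The exact tree in the plane} (Theorem~\ref{thm:exact}). The
MST can be computed in $\Ot(n^{4/3})$ expected time. In fact, $\Ot(n)$
range-searching queries suffice.

\item \textbf{Matching reductions} (Theorem~\ref{thm:lower}). Estimating the
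weight of the MST in $\RR^d$ is at least as hard as detecting a
point--halfspace containment in $\RR^d$. Moreover, Hopcroft's problem
reduces to finding the exact tree in the plane, and to finding a tree with
approximation ratio less than $2$ in $\RR^5$, even if no weights are
reported. Thus, unless Hopcroft's problem has a near linear algorithm, the
near linear bound extends neither to $\eps=0$ nor to any $d\ge5$.
\end{itemize}

Section~\ref{sec:exact} contains the exact algorithm,
Section~\ref{sec:approx} the approximation algorithm, and
Section~\ref{sec:lower} the reductions. These sections can be read
independently. Section~\ref{sec:conc} lists what remains open. In the
appendix we apply the clustering technique to nearest neighbor queries and
to abstract set systems of bounded VC-dimension.

\section{Minimum Spanning Tree by Sweeping}
\label{sec:exact}

\begin{defn}
For $R\subseteq H$, let $S_R(p,q)$ be the set of hyperplanes of $R$ that
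separate $p$ from $q$, and let $D_R(p,q)=|S_R(p,q)|$. For a graph $T$ on
$P$, let $D_R(T)$ be the total $D_R$-length of its edges, and let $W_R$ be
the minimum of $D_R(T)$ over all spanning trees. We omit the subscript when
$R=H$.
\end{defn}

In this section $H$ is a nonempty set of lines in the plane. We choose
coordinates so that no line is vertical and the points of $P$ have distinct
$x$-coordinates. We extend $D$ to the whole plane by regarding a point on a
line as lying above it. Both sides of a line are then convex. Hence $D$
satisfies the triangle inequality, and $D(a,c)=D(a,b)+D(b,c)$ whenever $b$
lies on the segment $ac$. Routing through a common point gives
\begin{equation}\label{eq:quad}
  D(a,b)+D(a',b')\le D(a,b')+D(a',b)
  \qquad\text{if the segments $ab'$ and $a'b$ meet.}
\end{equation}
Inequalities of this kind are a standard tool for shortest paths and Voronoi
diagrams in planar graphs \cite{FR06,Cab19}. The dual graph of the
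arrangement is too large for us to build, and we access it only through
queries.

\begin{defn}
The \emph{slots} of a vertical line $\ell$ are its intersection points
$s_1,\dots,s_{|H|}$ with the lines of $H$, listed upward with multiplicity,
and the point $s_0$ one unit below $s_1$. A \emph{query} asks either for
$D(a,b)$, given two points $a,b\in\RR^2$, or for $s_j$, given $\ell$ and $j$.
\end{defn}

Every point of $\ell$ is at crossing distance $0$ from some slot. In the
next three lemmas, $B\subseteq P$ is a nonempty set lying strictly to the
right of a vertical line $\ell$, and ``nearest'' refers to $D$. A
\emph{step} is a query or an elementary operation.

\begin{lemma}\label{lem:line}
In $\Ot(|B|)$ steps one can compute disjoint closed segments $I_1,\dots,I_t$
of $\ell$, ordered upward, and points $q_1,\dots,q_t\in B$, such that
$t<2|B|$, the segments cover all slots of $\ell$, and $q_i$ is a nearest
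point of $B$ to every slot in $I_i$.
\end{lemma}

\begin{proof}
The \emph{owner} of a slot is its nearest point in $B$, with ties broken by
a fixed order of $B$. The segments $I_i$ are spanned by the maximal runs of
slots with a common owner.

Let $q,q'\in B$, where $q$ is to the left of $q'$, and let $o$ be the point
at which the line through them meets $\ell$. If $x,x'\in\ell$ and
$x\in ox'$, then $xq'$ and $x'q$ meet. By \eqref{eq:quad}, the difference
$D(x,q)-D(x,q')$ does not decrease as $x$ moves away from $o$ along $\ell$,
in either direction. So the slots at which $q$ beats $q'$ are consecutive,
and can be found by three binary searches, one of them to locate $o$. It
also follows that the sequence $q_1,\dots,q_t$ contains no alternation of
length four between two points. It is a Davenport--Schinzel sequence of
order two, and $t\le2|B|-1$.

To compute the runs, split $B$ in half, recurse, and overlay the two
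answers. Each of the $O(|B|)$ pieces of the overlay has two candidate
owners, and is resolved by the binary searches above.
\end{proof}

For a point $z$ strictly to the left of $\ell$, let
\[
  F_i(z)=\frac{i}{t+1}+\min_{x\in I_i}\bigl(D(z,x)+D(x,q_i)\bigr).
\]
The first term only prevents ties. For $V\subseteq\{1,\dots,t\}$, the
\emph{winner of $V$ at $z$} is the index $i\in V$ minimizing $F_i(z)$.
Points at crossing distance $0$ from each other have the same winner.

\begin{lemma}\label{lem:F}
The following hold to the left of $\ell$.
\begin{enumerate}
\item[(i)] $F_i(z)$ can be evaluated in $O(1)$ steps.
\item[(ii)] If $i$ is the winner of $\{1,\dots,t\}$ at $z$, then $q_i$ is a
nearest point of $B$ to $z$.
\item[(iii)] If $i<j$, then $F_i-F_j$ is nondecreasing upward along every
vertical line. Hence so is the winner of any set $V$.
\item[(iv)] If $i$ is the winner of $V$ at $z$, then it is the winner of $V$
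somewhere on each vertical line between $z$ and $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x_0=zq_i\cap\ell$. The excess $D(z,x)+D(x,q_i)-D(z,q_i)$ is twice
the number of lines that separate $x$ from both $z$ and $q_i$. Such a line
separates $x$ from $x_0$, and continues to do so as $x$ moves away from
$x_0$ along $\ell$. So the minimum is attained at the point of $I_i$ closest
to $x_0$ in the Euclidean sense.

(ii) Let $q$ be a nearest point of $B$ to $z$, and let $s\in I_j$ be a slot
at crossing distance $0$ from $zq\cap\ell$. Then
\[
 D(z,q_i)\le\lfloor F_i(z)\rfloor\le\lfloor F_j(z)\rfloor
 \le D(z,s)+D(s,q_j)\le D(z,s)+D(s,q)=D(z,q).
\]

(iii) Let $z$ be vertically below $z'$. Let $x\in I_i$ attain $F_i(z')$, and
let $x'\in I_j$ attain $F_j(z)$. Since $x$ is below $x'$, the segments $zx'$
and $z'x$ cross. By \eqref{eq:quad},
$F_i(z)+F_j(z')\le F_i(z')+F_j(z)$.

(iv) Let $x\in I_i$ attain $F_i(z)$, and let $z'\in zx$. Then
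$F_i(z')\le F_i(z)-D(z,z')$, while $F_j(z')\ge F_j(z)-D(z,z')$ for every $j$
by the triangle inequality.
\end{proof}

Thus, as a vertical line sweeps to the left, indices only drop out of the
lower envelope of the functions $F_i$. We record this process in a tree of
bridges, in the style of Overmars and van Leeuwen \cite{OvL81}.

\begin{lemma}\label{lem:nn}
If $A\subseteq P$ lies strictly to the left of $\ell$, then one can find a
nearest point of $B$ for every point of $A$ in $\Ot(|A|+|B|)$ steps.
\end{lemma}

\begin{proof}
Let $\ell_1,\dots,\ell_{|A|}$ be the vertical lines through the points of
$A$, from right to left. Build a balanced binary tree on $1,\dots,t$. An
internal node is an interval $V$ of indices, with a lower child $V^-$ and an
upper child $V^+$. Among the indices that are the winner of $V$ somewhere on
$\ell_r$, let $\alpha_V(r)$ be the largest one in $V^-$, and let
$\beta_V(r)$ be the smallest one in $V^+$. If there is no such index, use
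$-\infty$ and $+\infty$, respectively. Call the pair
$(\alpha_V(r),\beta_V(r))$ the \emph{bridge}. By Lemma~\ref{lem:F}(iv),
$\alpha_V$ is nonincreasing in $r$ and $\beta_V$ is nondecreasing. So the
bridge changes at most $|V|$ times, and can be stored in a table of size
$O(|V|)$.

Given the tables of $V$ and its descendants, we find the winner of $V$ at
any $z\in\ell_r$ in $\Ot(1)$ steps, by walking down the tree. If one entry
of the bridge $(\alpha,\beta)$ is infinite, we go to the other child.
Otherwise, the winner lies in $V^-$ if and only if $F_\alpha(z)<F_\beta(z)$.
Indeed, suppose that the winner $i$ lies in $V^-$, so $i\le\alpha$. If
$i=\alpha$ the inequality is clear. If $i<\alpha$, then $z$ is below a point
of $\ell_r$ at which $\alpha$ wins, and the inequality follows from
Lemma~\ref{lem:F}(iii). Symmetrically, a winner in $V^+$ forces
$F_\beta(z)<F_\alpha(z)$.

We build the tables bottom up. The tables below $V$ give the winners of
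$V^-$ and $V^+$ at any point of $\ell_r$, and one more comparison gives the
winner of $V$. By Lemma~\ref{lem:F}(iii), a binary search over the slots of
$\ell_r$ finds the last slot whose winner is in $V^-$ and the first whose
winner is in $V^+$. These two winners form the bridge. So one value of the
bridge costs $\Ot(1)$ steps. By monotonicity, each change of the bridge is
found by a binary search over $r$, and the table of $V$ costs $\Ot(|V|)$
steps. The whole tree costs $\Ot(t)$ steps. Finally, we find the winner of
the root at each point of $A$ and apply Lemma~\ref{lem:F}(ii).
\end{proof}

To answer the queries we use the following result.

\begin{theorem}[\cite{Mat93}]\label{thm:range}
A set of $m$ weighted points in $\RR^d$ can be preprocessed in
$\Ot(m^{2d/(d+1)})$ time, so that the total weight in a query simplex or
halfspace can be computed in $\Ot(m^{(d-1)/(d+1)})$ time.
\end{theorem}

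\begin{theorem}\label{thm:exact}
Given $n$ points and $n$ lines in the plane, a minimum spanning tree of the
points under the crossing metric can be computed with $\Ot(n)$ queries and
$\Ot(n)$ additional time. The total expected running time is $\Ot(n^{4/3})$.
\end{theorem}

\begin{proof}
Suppose first that $P$ is colored red and blue. Split $P$ by a median
vertical line. Apply Lemma~\ref{lem:nn} and its mirror image to the points
of one color on one side and those of the other color on the other side, and
recurse on the two sides. In $\Ot(n)$ steps, this finds for each point a
nearest point of the opposite color.

Now run Bor\r{u}vka's algorithm. In each of its $O(\log n)$ phases, number
the components of the current forest, and use each bit of these numbers as a
coloring. This gives each point a nearest point in a different component, so
each component can choose a shortest edge leaving it. We add the chosen
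edges, skipping those that close a cycle. Ties do no harm. The added edges
form trees on the old components, in which every component but the root uses
its own chosen edge. If we insert them from the root outward, each is a
shortest edge leaving a current component.

It remains to answer a query in $\Ot(n^{1/3})$ expected time, after
$\Ot(n^{4/3})$ preprocessing. Build a balanced binary tree on $H$, and store
at each node the structure of Theorem~\ref{thm:range} for the duals of its
lines. At any node we can then count the lines that separate two points,
cross a segment, or pass below a point. This answers distance queries. It
also lets us pick a uniformly random line crossing a given interval of a
vertical line, by walking down the tree. To find $s_j$ we use randomized
selection. We keep an open interval that contains $s_j$, pick a random line
crossing it, compute the rank of the crossing point, and either stop or
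shrink the interval. The expected number of iterations is $O(\log n)$.
\end{proof}

\section{Approximation Algorithm in Any Dimension}
\label{sec:approx}

We first solve the problem assuming that we are given some spanning path
with few crossings, along with a list of these crossings. We then show how
to obtain such a path for a sample of $H$ that is large enough to represent
$H$.

Let $\Lambda=c_0\ln n$, where $c_0$ is a sufficiently large constant. A
\emph{$\nu$-sample} of a set contains each element independently with
probability $\nu$.

\begin{lemma}\label{lem:sample}
Let $Q$ be a $\nu$-sample of $R\subseteq H$, and let $0<\theta\le1/2$. With
high probability, for all $p,q\in P$,
\[
  |D_Q(p,q)-\nu D_R(p,q)|\le\theta\nu D_R(p,q)+\Lambda/\theta .
\]
\end{lemma}

\begin{proof}
The variable $D_Q(p,q)$ is binomial with mean $\mu=\nu D_R(p,q)$. For
$\tau=\theta\mu+\Lambda/\theta$ we have $\tau^2\ge4\mu\Lambda$ and
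$\tau^2\ge2\tau\Lambda$. By Bernstein's inequality, the failure probability
for one pair is at most $2\exp(-\tau^2/(2\mu+2\tau/3))\le2e^{-\Lambda}$.
\end{proof}

\subsection{From a Light Path to a Spanning Tree}

We describe the metric by an approximate version of the 2-hop labels of
Cohen et al.\ \cite{CHKZ03}.

\begin{defn}
A \emph{labeling} gives each $p\in P$ a set of abstract objects, called its
\emph{hubs}, and a length $\lambda(p,u)\ge0$ for each of its hubs $u$. Let
$\Dh(p,q)$ be the minimum of $\lambda(p,u)+\lambda(q,u)$ over the common
hubs of $p$ and $q$. The labeling is \emph{$\eps$-accurate for $R$} if
$D_R(p,q)\le\Dh(p,q)\le(1+\eps)D_R(p,q)$ for all $p,q\in P$.
\end{defn}

A spanning path of $P$ is \emph{annotated for $R$} if each of its edges $pq$
comes with the list $S_R(p,q)$. The next lemma is the heart of the
algorithm. Its clusters are those of the bit-sampling hash of Indyk and
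Motwani \cite{IM98}. Letting two nearby objects meet at a common subobject
is an old device in dictionary search \cite{MF82}. What makes it efficient
here is that the number of relevant subsets is polynomial in their size.

\begin{lemma}\label{lem:labels}
Given a spanning path annotated for $R$, of $D_R$-weight $w$, one can
compute in $\Ot(w+n/\eps^{2d})$ time a labeling with $\Ot(1/\eps^{2d})$ hubs
per point that is $\eps$-accurate for $R$. The result holds with high
probability.
\end{lemma}

\begin{proof}
\emph{Construction.} Let $\delta=\eps/7$. The points in each cell of the
arrangement of $R$ get a common hub, with length $0$. Next, for each
$\rho=1,2,4,\dots,2^{\lceil\log_2n\rceil}$, we perform
$\lceil2\Lambda\rceil$ independent rounds. In a round we draw a
$1/(2\rho)$-sample $N$ of $R$, and a $\nu$-sample $Q$ of $R$, where
$\nu=\min\{1,\Lambda/(\delta^2\rho)\}$. The points of $P$ in one cell of the
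arrangement of $N$ form a \emph{cluster}. In each cluster we choose any
point $c$ as the center, and put $A_p=S_Q(c,p)$ for each point $p$ of the
cluster.

For each cell of the arrangement of $A_p$, let $B\subseteq A_p$ be the set
of hyperplanes of $A_p$ that separate this cell from $c$. We give $p$ the
hub $u=(\text{current round},c,B)$, with
\[
  \lambda(p,u)=\frac{|A_p\setminus B|/\nu+\delta\rho/2}{1-\delta}.
\]

\emph{Size.} With high probability, in all rounds and for all $p,q\in P$,
\begin{equation}\label{eq:round}
  |D_Q(p,q)/\nu-D_R(p,q)|\le\delta D_R(p,q)+\delta\rho .
\end{equation}
This is trivial if $\nu=1$, and is Lemma~\ref{lem:sample} otherwise. A pair
with $D_R(p,q)>2\Lambda\rho$ lies in one cluster with probability at most
$e^{-\Lambda}$, so we may assume that this never happens. Then
\eqref{eq:round} gives
\[
  |A_p|\le\nu\bigl((1+\delta)2\Lambda\rho+\delta\rho\bigr)
  \le3\Lambda\nu\rho\le k:=\lceil3\Lambda^2/\delta^2\rceil .
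\]
So a point receives $O(k^d)$ hubs in each of the $O(\log^2n)$ rounds.

\emph{Accuracy.} If $p$ and $q$ are in the same cluster, then $S_Q(p,q)$ is
the symmetric difference of $A_p$ and $A_q$. A common hub $u$ from this
round has $B\subseteq A_p\cap A_q$, so
$|A_p\setminus B|+|A_q\setminus B|\ge D_Q(p,q)$. Therefore, by
\eqref{eq:round},
\begin{equation}\label{eq:hub}
  \lambda(p,u)+\lambda(q,u)\ge\frac{D_Q(p,q)/\nu+\delta\rho}{1-\delta}
  \ge D_R(p,q).
\end{equation}
This proves $\Dh\ge D_R$.

Pairs at distance $0$ share a hub of length $0$. For any other pair, choose
$\rho$ with $\rho/2<D_R(p,q)\le\rho$. In each round for this $\rho$, the
pair lies in one cluster with probability at least $1/2$, so with high
probability this happens in some round. In that round, the cell of the
arrangement of $A_p$ that contains $q$ yields $B=A_p\cap A_q$. So does the
cell of the arrangement of $A_q$ that contains $p$. This is a common hub for
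which the first inequality in \eqref{eq:hub} is an equality. By
\eqref{eq:round} and $\rho<2D_R(p,q)$,
\[
  \Dh(p,q)\le\frac{1+5\delta}{1-\delta}D_R(p,q)\le(1+7\delta)D_R(p,q).
\]

\emph{Running time.} Represent a subset of $R$ by a complete binary tree
whose leaves hold its characteristic vector. Share identical subtrees, by
keeping all nodes in a search tree keyed by their pair of children, as in
the naming technique of \cite{KMR72}. Then two sets are equal exactly when
they have the same root. Adding or removing one element produces the new
set in $\Ot(1)$ time and leaves the old one intact. The symmetric difference
of two sets is listed in $O(\log n)$ time per element, by descending only
into pairs of different subtrees.

Let $p_1$ be the first point of the path. Walking along the path, we obtain
$S_R(p_1,p)$, $S_N(p_1,p)$ and $S_Q(p_1,p)$ for all $p\in P$, in $\Ot(n+w)$
time per round. Grouping equal sets gives the cells for $R$ and the
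clusters. The set $A_p$ is the symmetric difference of $S_Q(p_1,c)$ and
$S_Q(p_1,p)$. We construct its arrangement in $O(k^d)$ time
\cite{EOS86,ESS93}, and traverse the cells starting from the one containing
$c$, where $B=\emptyset$. Crossing a facet changes $B$ by one element, so
each hub is identified in $\Ot(1)$ time.
\end{proof}

\begin{lemma}\label{lem:tree}
Given a labeling that is $\eps$-accurate for $R$, one can compute, in time
near linear in its size, a spanning tree $T$ and a number $\Wh$ with
$D_R(T)\le\Wh\le(1+\eps)W_R$.
\end{lemma}

\begin{proof}
For each hub $u$, let $p_u$ minimize $\lambda(p,u)$ among the points having
this hub. Join $p_u$ to every other such point $p$ by an edge of weight
$\lambda(p_u,u)+\lambda(p,u)$. Let $T$ be an MST of the resulting graph $G$,
and let $\Wh$ be its weight in $G$. No edge weight is smaller than the
$D_R$-length of the edge, so $D_R(T)\le\Wh$.

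If the hub $u$ attains $\Dh(p,q)$, then $p$ and $q$ are connected in $G$,
via $p_u$, by edges of weight at most $\Dh(p,q)$ each. Hence, for every
$\tau$, the edges of $G$ of weight at most $\tau$ form no more components
than the pairs with $(1+\eps)D_R(p,q)\le\tau$. The weight of an MST is the
integral, over $\tau\ge0$, of this number of components minus one. So
$\Wh\le(1+\eps)W_R$.
\end{proof}

\subsection{Finding a Light Path}

The only step that may take more than near linear time is annotating a path.

\begin{defn}
In the \emph{offline halfspace emptiness} problem we are given at most $n$
points and $n$ open halfspaces in $\RR^d$, with no point on a bounding
hyperplane. We must decide, for each halfspace, whether it contains a point.
Let $E_d(n)$ be any bound on the time needed for this, such that $E_d(n)/n$
is nondecreasing.
\end{defn}

\begin{theorem}[\cite{Mat92,Cha96}]\label{thm:empty}
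One can take $E_d(n)=\Ot\bigl(n^{2-2/(\lfloor d/2\rfloor+1)}\bigr)$. In
particular, $E_d(n)=\Ot(n)$ for $d\le3$.
\end{theorem}

\begin{lemma}\label{lem:annotate}
A spanning path of $D_R$-weight $w$ can be annotated for $R$ in
$\Ot\bigl((1+w/n)E_d(n)\bigr)$ time.
\end{lemma}

\begin{proof}
Build a balanced binary tree on the edges of the path, so that each node is
a subpath. A hyperplane crosses a subpath if and only if both of its open
halfspaces contain a vertex of the subpath. The root receives all of $R$.
Each node uses offline emptiness to select the received hyperplanes that
cross its subpath, and passes them to its children. The leaves end up with
the required lists.

A node with $a$ vertices that receives $b$ hyperplanes costs
$O(E_d(\max\{a,b\}))$, which is $O((a+b)E_d(n)/n)$. On each level the
numbers $a$ sum to at most $2n$. On each level below the root the numbers
$b$ sum to at most $2w$, since the parents are edge-disjoint subpaths.
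\end{proof}

A good tree for one sample is a reasonable tree for a sample twice as large.
The algorithm, shown in Figure~\ref{fig:alg}, uses this to feed
Lemma~\ref{lem:labels} with its own output. We write $D_j$ and $W_j$ for
$D_{R_j}$ and $W_{R_j}$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\textsc{Algorithm} \texttt{CrossingMST}$(P,H,\eps)$
\begin{enumerate}
\item Set $\delta=\eps/10$, $U=2n\Lambda/\delta^2$ and
$J=\lceil\log_2n\rceil$. For $j=0,\dots,J$, let $R_j$ be a $2^{-j}$-sample
of $H$. Let $\pi_J$ be any spanning path of $P$.
\item For $j=J,J-1,\dots,0$:
\begin{enumerate}
\item Annotate $\pi_j$ for $R_j$ (Lemma~\ref{lem:annotate}).
\item Compute $T_j$ and $\Wh_j$ with
$D_j(T_j)\le\Wh_j\le(1+\delta)W_j$ (Lemmas~\ref{lem:labels}
and~\ref{lem:tree}).
\item If $j=0$ or $\Wh_j\ge U$, return $T_j$ and
$\Wh=\frac{1+\delta}{1-\delta}\,2^j\Wh_j$.
\item Let $\pi_{j-1}$ visit $P$ in a preorder of $T_j$.
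\end{enumerate}
\end{enumerate}
\end{minipage}}
\caption{The approximation algorithm.}
\label{fig:alg}
\end{figure}

For the analysis, we assume that Lemma~\ref{lem:sample} holds for every
$R_j$, with $\theta=1/2$ and with $\theta=\delta$, and that all calls to
Lemma~\ref{lem:labels} succeed. This happens with high probability.

\begin{lemma}\label{lem:light}
Every path $\pi_j$ used by the algorithm satisfies $D_j(\pi_j)=O(U)$.
\end{lemma}

\begin{proof}
Take $\theta=1/2$. For every pair, $D_J(p,q)\le3/2+2\Lambda$, which settles
$j=J$. Also $2^{-j}D(p,q)\le2D_j(p,q)+4\Lambda$, and so
\[
  D_{j-1}(p,q)\le3\cdot2^{-j}D(p,q)+2\Lambda\le6D_j(p,q)+14\Lambda .
\]
If the algorithm does not stop at $j$, then
$D_j(\pi_{j-1})\le2D_j(T_j)<2U$ by the triangle inequality. Hence
$D_{j-1}(\pi_{j-1})\le12U+14n\Lambda$.
\end{proof}

\begin{lemma}\label{lem:correct}
The output satisfies $D(T_j)\le\Wh\le(1+\eps)W$.
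\end{lemma}

\begin{proof}
Let $\kappa=(1+\delta)/(1-\delta)$. We claim that, at the final value of
$j$, every spanning tree $T$ satisfies
\begin{equation}\label{eq:all}
  D(T)/\kappa\le2^jD_j(T)\le\kappa D(T).
\end{equation}
This is clear for $j=0$, as $R_0=H$. Otherwise
$D_j(T)\ge W_j\ge U/(1+\delta)\ge n\Lambda/\delta^2$. Summing
Lemma~\ref{lem:sample}, with $\theta=\delta$, over the edges of $T$ gives
\[
  |D_j(T)-2^{-j}D(T)|\le\delta2^{-j}D(T)+n\Lambda/\delta
  \le\delta2^{-j}D(T)+\delta D_j(T),
\]
which is \eqref{eq:all}. Applying \eqref{eq:all} to $T_j$ and to an MST for
$H$, we get
\[
  D(T_j)\le\kappa2^j\Wh_j=\Wh\le\kappa(1+\delta)2^jW_j
  \le\kappa^2(1+\delta)W\le(1+\eps)W. \qedhere
\]
\end{proof}

There are $O(\log n)$ iterations, and by Lemma~\ref{lem:light} each of them
handles a path of weight $\Ot(n/\eps^2)$. We have proved the following.

\begin{theorem}\label{thm:approx}
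Given $n$ points and $n$ hyperplanes in $\RR^d$, and $0<\eps\le1$, one can
compute a spanning tree $T$ and a number $\Wh$ such that
$W\le D(T)\le\Wh\le(1+\eps)W$, in time
\[
  \Ot\bigl(E_d(n)/\eps^2+n/\eps^{2d}\bigr)
  =\Ot\bigl(n^{2-2/(\lfloor d/2\rfloor+1)}/\eps^2+n/\eps^{2d}\bigr).
\]
The guarantees hold with high probability. In particular, the time is
$\Ot(n/\eps^4)$ in the plane and $\Ot(n/\eps^6)$ in three dimensions.
\end{theorem}

\begin{remark}
By lifting to the paraboloid, the bound for $d=3$ also holds for points in
the plane when the distance is the number of circles, out of a given set,
that separate two points.
\end{remark}

\section{Lower Bounds via Reductions}
\label{sec:lower}

\emph{Hopcroft's problem} asks whether any of $n$ points in the plane lies
on any of $n$ lines. It can be solved in $O(n^{4/3})$ time \cite{CZ22}.
Erickson \cite{Eri96} proved a matching lower bound for the class of
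partitioning algorithms, but none is known for general algorithms.

Two of the reductions below use a sufficiently small number $\eta>0$. For
rational input, $\eta$ can be written down with a constant factor increase
in bit length. For real input it can be kept symbolic, at constant overhead
for algorithms that branch on signs of polynomials of bounded degree. Part
(iii) uses the standard lifting of Hopcroft's problem to $\RR^5$ (see
\cite{Eri00}), and isolation by sampling \cite{VV86}. The additional
difficulty in (ii) and (iii) is to read the answer from the edges of the
tree alone.

\begin{theorem}\label{thm:lower}
Each of the following reductions makes calls on instances of size $O(n)$,
and takes $\Ot(n)$ additional time.
\begin{enumerate}
\item[(i)] One call to an algorithm that estimates $W$ in $\RR^d$ within any
multiplicative factor decides whether any of $n$ points in $\RR^d$ lies in
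any of $n$ open halfspaces (with no point on a bounding hyperplane).
\item[(ii)] One call to an algorithm that outputs the edges of an exact
planar MST solves Hopcroft's problem.
\item[(iii)] Let $d\ge5$ and $\gamma<2$. Then $O(\log^3n)$ calls to an
algorithm that outputs the edges of a spanning tree of weight at most
$\gamma W$ in $\RR^d$ solve Hopcroft's problem, with one-sided error and
constant success probability.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Test one point against all the halfspaces. If it lies in none of them,
then some point lies in some halfspace if and only if $W>0$ for the bounding
hyperplanes.

For the other two parts, choose coordinates so that the points of the
Hopcroft instance have distinct $x$-coordinates and no line is vertical.

(ii) Replace each line by two copies, shifted up and down by $\eta^2$. Add a
vertical line through each point, and one between each two consecutive
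points. Replace each point $p$ by the four corners $p+(\pm\eta^2,\pm\eta)$
of a rectangle. The two horizontal sides of the rectangle have weight $1$.

If $p$ lies on no line, then the endpoints of a vertical side are at
distance $0$ from each other, and at positive distance from all other
points. So every MST contains both vertical sides. If $p$ lies on a line,
then both vertical sides have weight at least $2$, and no MST contains both.
Indeed, if one did, deleting a vertical side would leave two components that
are joined by a horizontal side, which is cheaper. Thus the tree reveals
which points lie on a line.

(iii) For each pair $0\le i,j\le\lceil\log_2n\rceil$, take a
$2^{-i}$-sample of the points and a $2^{-j}$-sample of the lines. Suppose
that there is an incidence. For a suitable $i$, with constant probability,
exactly one of the points that lie on a line survives. For a suitable $j$,
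with constant probability, exactly one of the lines through that point
survives. It therefore suffices to find the incidence in an instance that
has exactly one, say between $p_0$ and $h_0$, using $O(\log n)$ calls.

Number the lines, and fix a bit position. Let $\sigma(h)\in\{-1,+1\}$ encode
this bit of the number of the line $h$. Replace each point $p$ by the three
points $p$ and $p^{\pm1}=p\pm(0,2\eta)$, and add one more point that lies on
no line. Replace each line $h\colon y=ax+b$ by the strip
\[
  (y-ax-b-\sigma(h)\eta)^2<4\eta^2 .
\]
The map $(x,y)\mapsto(x,y,x^2,xy,y^2)$ turns the strips into open halfspaces
in $\RR^5$. We run the algorithm on the lifted points and the bounding
hyperplanes, padding with unused coordinates if $d>5$.

All strips are empty except that of $h_0$, which contains exactly $p_0$ and
$p_0^{\sigma}$, where $\sigma=\sigma(h_0)$. So $W=1$, and the returned tree
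has exactly one edge leaving $\{p_0,p_0^{\sigma}\}$. It cannot also have
exactly one edge leaving $\{p_0,p_0^{-\sigma}\}$. Indeed, a set with one
leaving edge induces a subtree. Both $p_0p_0^{+1}$ and $p_0p_0^{-1}$ would
then be edges, and no other edge would touch these three points,
contradicting connectivity. Hence the tree determines $\sigma(h_0)$.

We apply this decoding rule at every point $p$ and for every bit position,
discarding $p$ whenever the rule does not give a unique answer. This yields
at most one candidate line per point, which we test directly. The candidate
for $p_0$ is $h_0$.
\end{proof}

Thus, unless Hopcroft's problem can be solved in $O(n^{4/3-a})$ time for
some $a>0$, the exponent $4/3$ is optimal in Theorem~\ref{thm:exact}, and in
Theorem~\ref{thm:approx} for $d=5$. For every $d\ge4$, a smaller exponent in
Theorem~\ref{thm:approx} would improve the best bound known for detecting a
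point--halfspace containment in $\RR^d$.

\section{Conclusions}
\label{sec:conc}

Up to logarithmic factors, approximating the crossing MST costs no more than
offline halfspace emptiness, and computing it exactly in the plane costs no
more than the best known algorithm for Hopcroft's problem. Our lower bounds
are conditional, and the following questions are left open.
\begin{itemize}
\item Is near linear time possible for $d=4$? This is the one dimension for
which we have neither such an algorithm nor a reduction from Hopcroft's
problem. By Theorem~\ref{thm:approx}, a near linear algorithm for offline
halfspace emptiness in $\RR^4$ would suffice. A special case, deciding
whether a red and a blue point in $\RR^3$ are within a given Euclidean
distance, was recently solved in near linear time \cite{CMD26}.
\item Can the exact tree be computed in subquadratic time for $d\ge3$?
\item Har-Peled and Indyk asked about segments and arcs in place of lines.
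We do not settle this. A path can go around a segment, so the distance is no
longer a count of separating objects, and both of our algorithms rely on
that.
\end{itemize}

\appendix
\section{Two More Uses of the Labeling}

We use the notation of the proof of Lemma~\ref{lem:labels}, with $R=H$.

\subsection{Nearest Neighbor Queries}

After roughly $n^{2d/(d+1)}$ preprocessing time, the dynamic nearest
neighbor structure of \cite{HI00} takes roughly $n^{1/(1+\eps/2)}$ time per
operation. The labeling makes this polylogarithmic.

\begin{theorem}
After $\Ot(n^{2d/(d+1)}/\eps^2+n/\eps^{2d})$ preprocessing time, one can
maintain a set $X\subseteq P$ under insertions and deletions, and report a
$(1+\eps)$-approximate nearest neighbor in $X$ of any point of $P$, in
$\Ot(1/\eps^{2d})$ time per operation. The guarantees hold with high
probability.
\end{theorem}

\begin{proof}
Given an $\eps$-accurate labeling for $H$, keep for each hub $u$ a heap of
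the points $q\in X$ that have this hub, keyed by $\lambda(q,u)$. A query $p$
inspects the top of the heap of each of its hubs, and so minimizes
$\Dh(p,q)$ over $X$.

In Lemma~\ref{lem:labels}, the path is used only to find the cells for $H$,
the clusters, and the sets $A_p$. We find these by range searching instead.
Assume that no hyperplane is vertical. By duality and
Theorem~\ref{thm:range}, for any weighted subset of $H$ we can compute, for
all $p\in P$, the total weight of the hyperplanes below $p$, in
$\Ot(n^{2d/(d+1)})$ time. As in \cite{HI00}, if the weights are random
integers from a large polynomial range, then with high probability two
points get equal sums exactly when they lie in the same cell. This gives the
cells and the clusters.

Next, number the hyperplanes $1,\dots,|H|$ and use the numbers as weights.
Split $Q$ at random into $2k$ groups, and compute the sums for each group. A
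given $h\in A_p$ is, with probability at least $1/2$, the only member of
$A_p$ in its group. In that case its number is the absolute difference
between the sums of $p$ and $c$ for this group. We test each such candidate
directly. After $O(\log n)$ repetitions, all the sets $A_p$ are complete
with high probability.
\end{proof}

\subsection{Set Systems of Bounded VC-Dimension}

If the containment matrix is given explicitly, no geometry is needed.

\begin{theorem}
Let $P\subseteq\{0,1\}^n$ be a set of at most $n$ vectors, given by the
positions of their $w$ nonzero entries. Suppose that $P$ has VC-dimension at
most $d$; that is, no $d+1$ coordinates take all $2^{d+1}$ patterns. Then a
$(1+\eps)$-approximate MST of $P$ under the Hamming distance can be
computed, with high probability, in $\Ot(w)+n(\eps^{-1}\log n)^{O(d)}$ time.
\end{theorem}

\begin{proof}
The coordinates play the role of the hyperplanes. Any spanning path has
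weight at most $2w$, and is annotated directly from the input. In
Lemma~\ref{lem:labels}, it suffices to give a point $p$ in a cluster $C$ the
hubs whose sets $B$ belong to $\{A_p\cap A_q: q\in C\}$. This family has
VC-dimension at most $d$, and hence size $O(k^d)$ by the Sauer--Shelah
lemma. We show how to list it in $k^{O(d)}$ time, after which
Lemma~\ref{lem:tree} completes the proof.

For every set $I$ of at most $d+1$ coordinates, let
$n_I=|\{q\in C: I\subseteq A_q\}|$. All nonzero counts are computed in
$\Ot(|C|k^{d+1})$ time. Write $A_p=\{h_1,\dots,h_s\}$, and let
$\mathcal F_j=\{A_q\cap\{h_1,\dots,h_j\}: q\in C\}$, so that
$\mathcal F_0=\{\emptyset\}$ and we want $\mathcal F_s$. The family
$\mathcal F_j$ is contained in
\[
  \mathcal G=\mathcal F_{j-1}\cup\{B\cup\{h_j\}: B\in\mathcal F_{j-1}\},
\]
which has VC-dimension at most $d+1$. For $B\in\mathcal G$, let $x_B$ be the
number of $q\in C$ with $A_q\cap\{h_1,\dots,h_j\}=B$. These numbers satisfy
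\[
  \sum_{B\in\mathcal G,\ B\supseteq I}x_B=n_I
  \qquad\text{for all } I\subseteq\{h_1,\dots,h_j\} \text{ with } |I|\le d+1 .
\]
This system has a unique solution, by an argument of Frankl and Pach
\cite{FP83}. Suppose that $y\ne0$ solves the homogeneous system. Let $I$ be
inclusion-minimal with $\sum_{B\supseteq I}y_B\ne0$. Such a set exists,
since a maximal set in the support of $y$ has a nonzero sum, and it has
$|I|>d+1$. By inclusion--exclusion and minimality,
$\sum_{B\cap I=J}y_B=\pm\sum_{B\supseteq I}y_B\ne0$ for every $J\subseteq I$.
So $\mathcal G$ shatters $I$, a contradiction. Gaussian elimination
therefore recovers $x$, and its support is $\mathcal F_j$.
\end{proof}

\end{document}
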